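\documentclass[11pt]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{lemmastar}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cell}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Bethe--Sommerfeld conjecture for rough potentials]
{The Bethe--Sommerfeld conjecture for rough potentials with sparse Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
According to the Bethe--Sommerfeld conjecture, the spectrum of a periodic
Schr\"odinger operator in two or more dimensions has only finitely many gaps.
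The known proofs for arbitrary dimensions and lattices require a very smooth
potential. We prove the conjecture, for all dimensions and lattices, under a
condition that involves no smoothness. It suffices that the Fourier
coefficients, divided by a small power of the frequency, are $p$-summable for
a small $p>0$. Such potentials can be non-differentiable, unbounded, or
distributions.
\end{abstract}

\subjclass[2020]{35J10, 35P20, 81Q10}
\keywords{Periodic Schr\"odinger operator, spectral gaps, non-smooth potentials}

\maketitle

\section{Introduction}

The energies available to an electron in a crystal form bands that can be
separated by gaps. On the line there are typically infinitely many gaps. In
the early days of solid state physics, Bethe and Sommerfeld predicted that in
higher dimensions the bands eventually overlap. In mathematical terms, the
spectrum of the operator
\begin{equation}\label{eq:H}
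H=-\Delta+V,\qquad V(x)=\sum_{g\in\Lambda}v_g\,\e^{\I g\cdot x},
\qquad v_{-g}=\overline{v_g},
\end{equation}
on $L_2(\R^d)$, $d\geq2$, should contain a half-line. Here $\Gamma$ is the
lattice of the periods, and $\Lambda$ consists of the vectors $g$ with
$g\cdot\gamma\in2\pi\Z$ for all $\gamma\in\Gamma$. We assume $v_0=0$, which
only shifts the spectrum. The operator decomposes into the operators
\begin{equation}\label{eq:fibre}
(H(k)y)_u=|k+u|^2y_u+(v*y)_u,\qquad k\in\R^d,
\end{equation}
on $\ell_2(\Lambda)$. Their eigenvalues $E_1(k)\leq E_2(k)\leq\dots$ are
continuous and $\Lambda$-periodic in $k$. The ranges of the $E_j$ are the
bands, and their union is the spectrum of $H$; see \cite{Kuchment} and
\cite{Reed-Simon}.

The conjecture was confirmed by Popov and Skriganov \cite{Popov-Skriganov} and
by Dahlberg and Trubowitz \cite{Dahlberg-Trubowitz} in two dimensions, by
Skriganov in three dimensions \cite{Skriganov-1} and for rational lattices
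\cite{Skriganov-2}, and by Helffer and Mohamed \cite{Helffer-Mohamed} in four
dimensions. Karpeshina \cite{Karpeshina} treated singular potentials in two
and three dimensions. For arbitrary dimensions and lattices, there are the
theorem of Parnovski \cite{Parnovski} on infinitely differentiable potentials
and the approach of Veliev \cite{Veliev}, which requires
\[
\frac{3d-1}{2}\,(3^d+d+2)+\frac{d\,3^d}{4}+d+6
\]
square integrable derivatives. The conjecture itself is usually formulated
without any smoothness; see Conjecture~6.5 in \cite{Kuchment} and
Conjecture~5.2 in \cite{Damanik-Fillman}. Smoothness is, however, at the heart
of \cite{Parnovski} and \cite{Veliev}. It allows one to discard all
frequencies beyond a small power of the energy, so that a single scattering
event hardly changes the direction of a fast electron. A rough potential can
reverse this direction at once.

We show that the length of the frequencies is immaterial as long as few of
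them carry a substantial coefficient. The only assumption is that the quantity
\begin{equation}\label{eq:hyp}
[V]=\sum_{g\in\Lambda}\left(\frac{|v_g|}{(1+|g|)^{p}}\right)^{p},
\qquad p=(12d^2)^{-(d+3)},
\end{equation}
is finite. Our result, Theorem~\ref{thm}, is that the spectrum of $H$ then
contains all numbers
\begin{equation}\label{eq:threshold}
\lambda\geq C\,(1+[V])^{1/p^2},
\end{equation}
where $C$ depends only on the lattice. Smooth potentials satisfy this
assumption. So do the series
\begin{equation}\label{eq:example}
V(x)=\sum_{j=1}^\infty a_j\cos(g_j\cdot x),\qquad g_j\in\Lambda\setminus\{0\},
\end{equation}
with rapidly decreasing amplitudes and completely arbitrary frequencies. For
$a_j=2^{-j}$ and $|g_j|\geq2^{j^2}$, for instance, $V$ is continuous but
satisfies no H\"older condition. If the $|g_j|$ grow exponentially, bounded
amplitudes suffice. The choice $a_j=1/j$ then gives an unbounded potential and
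$a_j=1$ a distribution that is not a function. To our knowledge, no earlier
theorem for general lattices in five or more dimensions admits non-smooth
potentials. We do not obtain the conjecture for all bounded potentials. Step
functions and Coulomb singularities violate the assumption, and for
coefficients that simply decay like a power of $|g|$ it is more restrictive
than that of \cite{Veliev}.

The frame of the proof is that of \cite{Dahlberg-Trubowitz}. If
$\lambda=\rho^2$ lies in a gap, the number $N(\lambda,k)$ of the eigenvalues
of $H(k)$ below $\lambda$ does not depend on $k$, whereas for $V=0$ it has
Fourier coefficients of size about $\rho^{(d-1)/2}$. The difficulty is that
the potential might move as many as $\rho^{d-2}$ eigenvalues across $\lambda$.
To exclude a cancellation, one has to control the time evolution up to times
that are powers of $\rho$. This is done in Section~\ref{sec:time}, by means of
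a counting lemma from Section~\ref{sec:chains} that is insensitive to the
length of the frequencies.

After a dilation, we can assume that the nonzero vectors in $\Lambda$ have
length at least one. The letters $C$ and $c$ denote positive constants that
depend only on the lattice and on auxiliary functions fixed once and for all.
The $e_u$ are the unit vectors in $\ell_2(\Lambda)$.

\section{Chains of points near a sphere}\label{sec:chains}

The subject of this section is purely geometric. Let $\Theta\subset\Lambda$ be
a set of $m$ vectors that contains the origin, and let $K\geq1$. A
\emph{chain} is a sequence $\xi_0,\dots,\xi_n$, $n\geq0$, of points in $\R^d$
with
\begin{equation}\label{eq:chain}
\xi_i-\xi_{i-1}\in\Theta,\qquad \bigl||\xi_i|^2-|\xi_j|^2\bigr|\leq K
\end{equation}
for all indices. The vectors $\xi_i-\xi_{i-1}$ are its steps, and
$\xi_n-\xi_0$ is its displacement. Let $\D(\Theta,K)$ be the set of the
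displacements of all chains, wherever they start. If $\Theta$ is a ball,
separation lemmas of a well-known type bound the diameter of a chain; see
\cite{Bourgain} and \cite{Bourgain-Rudnick}. We need a bound for the size of
$\D(\Theta,K)$ that depends on $\Theta$ only through $m$.

As there, we use an induction over the dimension spanned by the steps. Since
long lattice vectors can be almost linearly dependent, the dimension has to be
measured with a tolerance. We call a chain \emph{$(r,M)$-flat} if all its
steps have distance at most $1/M$ from some subspace of dimension at most $r$.
The set of the displacements of these chains is denoted by $\D_r(M)$.

Two elementary facts will be used. First, every finite set of vectors contains
a basis of its span in which all vectors of the set have coordinates of
absolute value at most one. By Cramer's rule, any basis of maximal volume has
this property, and we speak of a maximal basis. Second, $l\geq1$ affine
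functions on $\R^d$ realize at most $Cl^d$ sign patterns; see Section~6.1 in
\cite{Matousek}.

\begin{lemma}\label{lem:short}
Let $1\leq r\leq d$ and $M\geq2mK$, and assume $\#\D_{r-1}(M)\leq M$. Let $U$
be a subspace of dimension $r$ and $0<\varepsilon\leq1/(2M)$. The chains with
at most $1/\varepsilon$ steps, all at distance at most $\varepsilon$ from $U$,
then have at most $CM^{12d^2-d}$ different displacements.
\end{lemma}

\begin{proof}
The difference of any two points of such a chain has distance at most one from
$U$. The $(r-1,M)$-flat chains contribute at most $M$ displacements, so we
consider a chain that is not $(r-1,M)$-flat. Let $i_0=0$, and let $i_{l+1}$ be
the first index for which the piece from $i_l$ to $i_{l+1}$ is not
$(r-1,M)$-flat. This process ends with an index $i_s$, $s\geq1$, from which on
the chain is $(r-1,M)$-flat. We call the points $\xi_{i_l}$, $0\leq l<s$, the
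anchors.

Fix an anchor. The differences $\xi_i-\xi_{i_l}$, $i_l\leq i\leq i_{l+1}$, lie
in the set $X=\D_{r-1}(M)+\Theta$, which has at most $M^2$ elements. For every
unit vector $y\in U$, the piece has a step $g$ whose distance from
$U\cap y^\perp$ exceeds $1/M$. Since its distance from $U$ is at most
$1/(2M)$, we have $|g\cdot y|>1/(2M)$. One of the differences $u$ therefore
satisfies $|u\cdot y|>1/(4M)$. We choose differences $u_1,\dots,u_r$ whose
projections onto $U$ form a maximal basis of the projections of all these
differences, and get
\begin{equation}\label{eq:type}
|y|\leq4dM\max_i|u_i\cdot y|\qquad\text{for all } y\in U.
\end{equation}
A tuple $\mu=(u_1,\dots,u_r)\in X^r$ with the property \eqref{eq:type} will be
called a type. There are at most $T=M^{2d}$ types, and we have assigned one of
them to every anchor.

For a type $\mu$ and $\xi\in\R^d$, the equations
$2(\xi+q)\cdot u_i+|u_i|^2=0$, $i=1,\dots,r$, have a unique solution
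$q=q_\mu(\xi)$ in $U$. It is an affine function of $\xi$. If the anchor
$\xi_{i_l}$ is of type $\mu$, then $|2\xi_{i_l}\cdot u_i+|u_i|^2|\leq K$ by
\eqref{eq:chain}. Write $\xi_{i_l}-\xi_0=y+y'$ with $y\in U$ and $y'\perp U$.
Then $|y'|\leq1$ and $|y'\cdot u_i|\leq1$, so that
$|(y-q_\mu(\xi_0))\cdot u_i|\leq K/2+1\leq M$. With \eqref{eq:type}, this
gives
\begin{equation}\label{eq:anchor}
|\xi_{i_l}-\xi_0-q_\mu(\xi_0)|\leq L,\qquad L=5dM^2.
\end{equation}

Call a triple $(\mu,x,\mu')$, consisting of two types and a vector $x\in X$,
active at $\xi$ if all coordinates of
\[
q_\mu(\xi)+x-q_{\mu'}(\xi)
\]
have absolute value at most $2L$. By \eqref{eq:anchor}, two consecutive
anchors and their difference give a triple that is active at $\xi_0$. The set
of the triples active at $\xi$ is determined by the signs of at most
$2dM^{4d+2}$ affine functions of $\xi$. Hence at most $CM^{(4d+2)d}$ such sets
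occur.

Now fix this set, the type $\mu$ of the first anchor, and the type $\mu'$ of
the last one. We regard the active triples as directed edges between the
types. Then $\mu$ is joined to $\mu'$ by a path with fewer than $T$ edges. We
select such a path, depending only on the fixed data, and let $x^*$ be the sum
of its vectors $x$. Summation along the path gives
$|q_\mu(\xi_0)+x^*-q_{\mu'}(\xi_0)|\leq2\sqrt d\,LT$, and \eqref{eq:anchor},
applied to the first and the last anchor, gives
\[
|\xi_{i_{s-1}}-\xi_0-x^*|\leq(2\sqrt d\,T+2)L\leq CM^{2d+2}.
\]
This leaves at most $CM^{(2d+2)d}$ possibilities for the lattice vector
$\xi_{i_{s-1}}-\xi_0$. The remaining displacement $\xi_n-\xi_{i_{s-1}}$ lies
in $X+\D_{r-1}(M)$, a set of at most $M^3$ elements. The exponents of $M$ add
up to
\[
(4d+2)d+4d+(2d+2)d+3\leq12d^2-d. \qedhere
\]
\end{proof}

The restriction on the number of steps can be removed by choosing the
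tolerances in the right order.

\begin{lemma}\label{lem:count}
The set $\D(\Theta,K)$ has at most $C(mK)^A$ elements, where $A=(12d^2)^d$.
\end{lemma}

\begin{proof}
Let $M_0=2mK$ and $M_r=C_0M_{r-1}^{12d^2}$, with a constant $C_0\geq2(d+1)$ to
be fixed below. We show that $\#\D_r(M_r)\leq M_r$. Since every chain is
$(d,M_d)$-flat, this proves the lemma. For $r=0$ all steps vanish. Assume that
the claim holds for $r-1$, and let $M=M_{r-1}$ and $\varepsilon=(d+1)/M_r$.

Consider an $(r,M_r)$-flat chain, and project its steps onto the subspace from
the definition. Let $U$ be the span of steps whose projections form a maximal
basis. All steps then have distance at most $\varepsilon$ from $U$. If
$\dim U<r$, the chain is $(r-1,M)$-flat. There are at most $m^d\leq M^d$
possibilities for $U$. By Lemma~\ref{lem:short}, the $(r,M_r)$-flat chains
with at most $1/\varepsilon$ steps thus have at most $C_1M^{12d^2}$
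displacements, where $C_1\geq1$ does not depend on $C_0$.

We choose $C_0=(d+1)(C_1+1)$, so that
$\lfloor1/\varepsilon\rfloor\geq C_1M^{12d^2}$. An $(r,M_r)$-flat chain of
pairwise distinct points then has fewer than $\lfloor1/\varepsilon\rfloor$
steps, since otherwise its initial pieces would have too many different
displacements. Erasing loops turns every chain into one of distinct points and
affects neither the displacement nor the flatness. Therefore
$\#\D_r(M_r)\leq C_1M^{12d^2}\leq M_r$.
\end{proof}

\section{Estimates for the time evolution}\label{sec:time}

From now on, $\lambda=\rho^2$ is sufficiently large in terms of the lattice,
and
\begin{equation}\label{eq:parameters}
R=\rho^{2d},\qquad K=\rho^{3dp},\qquad \alpha=\frac{1}{50d},\qquad
\sigma=\rho^{3\alpha},\qquad \delta=\rho^{1-d/2}.
\end{equation}
Up to and including Lemma~\ref{lem:overlap}, we assume instead of the
finiteness of \eqref{eq:hyp} that
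\begin{equation}\label{eq:small}
\sum_{g\in\Lambda}|v_g|^p\leq\frac{K^p}{2}.
\end{equation}
In particular $\sum|v_g|\leq K/2$. The aim is a bound for the diagonal element
of $\e^{-\I tH(\xi)}$, integrated over $\xi$, that holds up to the time $R$.

Because $p\leq1$, the sum of the $p$-th powers is subadditive and is
submultiplicative under convolution. The Neumann series
\begin{equation}\label{eq:W}
W=\sum_{n=0}^\infty\bigl(K^{-1}|v|\bigr)^{*n}
\end{equation}
therefore satisfies $\sum W_g^p\leq2$. Let $\Theta$ be the set of the
$g\in\Lambda$ with $W_g>R^{-6d}$. It contains the origin, and
\begin{equation}\label{eq:Theta}
m=\#\Theta\leq2R^{6dp},\qquad
\sum_{g\notin\Theta}W_g\leq2R^{-6d(1-p)}\leq2R^{-5d}.
\end{equation}
We set $B=\Theta+\D(\Theta,6K)+\Theta$. Since $mK\leq2\rho^{14d^2p}$ and
$14d^2p\,(A+2)\leq\alpha$ by the choice of $p$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:B}
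\#B\leq C\rho^\alpha,\qquad K\leq\rho^\alpha.
\end{equation}

For the next three lemmas, we fix an integer $w$ with $|w|\leq R^d$ and study
the operators
\begin{equation}\label{eq:h}
h(\xi)=K^{-1}\bigl(H(\xi)-|\xi|^2\bigr)-w.
\end{equation}
Their diagonal entries are $b_u(\xi)=K^{-1}(2\xi\cdot u+|u|^2)-w$, and their
off-diagonal part has norm at most $1/2$. The compression of $h(\xi)$ to the
functions on a set $S\subset\Lambda$ is denoted by $h_S(\xi)$. The first lemma
says that one and the same finite set of frequencies is adequate for all
$\xi$. Its proof separates the frequencies at which the kinetic energy
dominates and sums a Neumann series there, in a norm of the absolute values of
the Fourier transform. Such an argument is used for Coulomb potentials in
\cite{Yserentant}.

\begin{lemma}\label{lem:local}
For all $\xi$ and all non-real $z$ with $|z|\leq2$,
\begin{equation}\label{eq:local}
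\bigl|\langle e_0,(h(\xi)-z)^{-1}e_0\rangle
-\langle e_0,(h_B(\xi)-z)^{-1}e_0\rangle\bigr|\leq4R^{-5d}\,|\im z|^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Call $u\in\Lambda$ resonant if $|b_u(\xi)|<3$. Let $S$ consist of the origin
and of all points that can be reached from it by steps in $\Theta$ that end in
resonant points. If $u_1,\dots,u_n$ are the end points of these steps, the
$\xi+u_i$ form a chain with $6K$ in place of $K$. Hence
$S\subset\Theta+\D(\Theta,6K)$, and $S'=S+\Theta$ is contained in $B$.

Let $y=(h_{S'}-z)^{-1}e_0$, extended by zero. The points $u\in S'\setminus S$
are not resonant, so that $|b_u-z|\geq1$ there. The equation for $y$ thus
implies the pointwise inequality
\[
|y|\leq\one_S|y|+K^{-1}|v|*|y|
\]
on all of $\Lambda$. By iteration, $|y|\leq W*(\one_S|y|)$. The residual
$(h-z)y-e_0$ vanishes on $S'$ and equals $K^{-1}v*y$ elsewhere. Since
$K^{-1}|v|*W\leq W$, and since no point outside $S'$ differs from a point of
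$S$ by a vector in $\Theta$,
\[
|(h-z)y-e_0|\leq\bigl(\one_{\Lambda\setminus\Theta}W\bigr)*(\one_S|y|).
\]
By \eqref{eq:Theta} and Young's inequality, the norm of the residual is at
most $2R^{-5d}|\im z|^{-1}$. The same bound holds for the residual with
respect to $h_B$. Therefore $y$ differs from both $(h-z)^{-1}e_0$ and
$(h_B-z)^{-1}e_0$ by at most $2R^{-5d}|\im z|^{-2}$ in norm.
\end{proof}

Let $\psi\geq0$ be a smooth function with support in $(-1,1)$ whose integer
translates add up to one. For $|\tau|\geq1/2$, we set
\begin{equation}\label{eq:a}
F(x)=\psi(x)\,\e^{-\I\tau x},\qquad
a(\xi)=\langle e_0,F(h_B(\xi))e_0\rangle.
\end{equation}
For every $n\geq1$, the Taylor polynomial of degree $n$, multiplied by a
cut-off function of $\im z$, is an extension $\widetilde F$ of $F$ with support
in $|z|\leq2$. It satisfies
\begin{equation}\label{eq:HS}
|\bar\partial\widetilde F(z)|\leq C_n|\tau|^{n+1}|\im z|^n,\qquad
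F(h)=\frac1\pi\int_{\mathbb C}\bar\partial\widetilde F(z)\,(h-z)^{-1}\dd^2z
\end{equation}
for all self-adjoint $h$. This is the Helffer--Sj\"ostrand formula; see
Chapter~8 in \cite{Dimassi-Sjostrand}. For $n=2$, it turns \eqref{eq:local}
into
\begin{equation}\label{eq:replace}
\bigl|\langle e_0,F(h(\xi))e_0\rangle-a(\xi)\bigr|\leq C|\tau|^3R^{-5d}.
\end{equation}
Because $v_0=0$, the vectors $(h+w)e_0$ and $(h_B+w)e_0$ have norm at most
$1/2$. Chebyshev's inequality for the spectral measure therefore yields
\begin{equation}\label{eq:cheb}
|a(\xi)|\leq C(1+|w|)^{-2}.
\end{equation}

The function $a$ can vary extremely fast in some directions. The appropriate
way to measure its regularity is given by the norms
\begin{equation}\label{eq:norm}
\|\kappa\|_\xi=\max\Bigl\{|\kappa|,\;
\max_{u\in B}\frac{4\,|u\cdot\kappa|}{K\beta_u(\xi)}\Bigr\},
\qquad \beta_u(\xi)=1+|b_u(\xi)|,
\end{equation}
on $\R^d$. If $\|\kappa\|_\xi<1$, then
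$|b_u(\xi+\kappa)-b_u(\xi)|<\beta_u(\xi)/2$ for all $u\in B$. The norms at
$\xi$ and at $\xi+\kappa$ then differ at most by the factor two, and so do
their dual norms.

\begin{lemma}\label{lem:deriv}
The directional derivatives of the function $a$ satisfy the estimates
\begin{equation}\label{eq:deriv}
|\partial_\kappa^na(\xi)|\leq C_n|\tau|^{n+2}\,\|\kappa\|_\xi^n,\qquad n\geq0.
\end{equation}
\end{lemma}

\begin{proof}
We have $h_B(\xi+s\kappa)=h_B(\xi)+sD$, where $D$ is the diagonal matrix with
the entries $2u\cdot\kappa/K$. They are bounded by
$\|\kappa\|_\xi\,\beta_u(\xi)/2$. The diagonal part of $h_B$ differs from
$h_B-z$ by an operator of norm at most $|z|+1/2$. For $|z|\leq2$, this implies
\[
\|D(h_B-z)^{-1}\|\leq
\frac{\|\kappa\|_\xi}{2}\Bigl(1+\frac{|z|+3/2}{|\im z|}\Bigr)
\leq\frac{3\,\|\kappa\|_\xi}{|\im z|}.
\]
The $n$-th derivative of the resolvent is
$(-1)^nn!\,(h_B-z)^{-1}(D(h_B-z)^{-1})^n$. Its norm is at most
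$C_n\|\kappa\|_\xi^n|\im z|^{-n-1}$, and \eqref{eq:HS} with $n+1$ in place of
$n$ proves the claim.
\end{proof}

The phase $t|\xi|^2$ oscillates faster than $a$ if there is a direction
$\kappa$ of norm one for which $\xi\cdot\kappa$ is large, in other words, if
the dual norm $\|\xi\|_\xi^*$ is large. The next lemma shows that this fails
only on a small set, although the vectors in $B$ can be arbitrarily long.

\begin{lemma}\label{lem:volume}
The set of the $\xi$ with $|\xi|\leq2R$ and $\|\xi\|_\xi^*\leq4\sigma$ has
measure at most $C\rho^{1/10}$.
\end{lemma}

\begin{proof}
The unit ball of the dual norm is the convex hull of the Euclidean unit ball
and of the points $\pm4u/(K\beta_u(\xi))$, $u\in B$. By Carath\'eodory's
theorem, every point of the given set can be written as
\begin{equation}\label{eq:cara}
\xi=y+\sum_{i=0}^d\frac{c_i\,u_i}{K\beta_{u_i}(\xi)},\qquad
|y|\leq4\sigma,\quad\sum_{i=0}^d|c_i|\leq16\sigma,\quad u_i\in B.
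\end{equation}
We sort these points by the vectors $u_i$ and by the integers $l_i$ with
$2^{l_i}\leq\beta_{u_i}(\xi)<2^{l_i+1}$. If $|u|\leq10R^d$, then
$1\leq\beta_u(\xi)\leq CR^{2d}$, and otherwise $K\beta_u(\xi)$ lies between two
fixed multiples of $|u|^2$. Hence there are at most $C(\#B\log\rho)^{d+1}$
classes.

Let $x=\xi-\xi'$ be the difference of two points in the same class. Then
\[
2K^{-1}|u_i\cdot x|=|b_{u_i}(\xi)-b_{u_i}(\xi')|\leq2^{l_i+2}.
\]
By \eqref{eq:cara}, both $|x\cdot\xi|$ and $|x\cdot\xi'|$ are at most
$4\sigma|x|+32\sigma$. Thus $|x|^2\leq8\sigma|x|+64\sigma$, that is,
$|x|\leq16\sigma$. Every class therefore lies in a ball of radius $16\sigma$.
By \eqref{eq:B}, the total measure is at most
$C\rho^{(4d+1)\alpha}(\log\rho)^{d+1}\leq C\rho^{1/10}$.
\end{proof}

We now combine these results. Let $\chi$ be a smooth function with values
between zero and one that equals one for $|\xi|\leq1$ and vanishes for
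$|\xi|\geq2$.

\begin{lemma}\label{lem:time}
For $|\gamma|\leq\rho^\alpha$ and $1/(2K)\leq|t|\leq R$,
\begin{equation}\label{eq:time}
\left|\,\int_{\R^d}\chi(\xi/R)\,\e^{\I\gamma\cdot\xi}\,
\langle e_0,\e^{-\I tH(\xi)}e_0\rangle\dd\xi\,\right|\leq C\rho^{1/10}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=Kt$, so that $1/2\leq|\tau|\leq R^2$. If we indicate the dependence
on $w$ by a superscript,
\[
\e^{-\I tH(\xi)}=\e^{-\I t|\xi|^2}\sum_{w\in\Z}\e^{-\I\tau w}F(h^w(\xi)).
\]
By Chebyshev's inequality, the terms with $|w|>R^d$ contribute at most
$CR^{-2d}$ to the diagonal element. In the other terms we use
\eqref{eq:replace}. The error in the integral is at most
$CR^{-d}+CR^{2d}R^6R^{-5d}\leq C$. It remains to sum the absolute values of
the integrals
\begin{equation}\label{eq:osc}
\int_{\R^d}\e^{\I\Phi(\xi)}\chi(\xi/R)\,a^w(\xi)\dd\xi,\qquad
\Phi(\xi)=\gamma\cdot\xi-t|\xi|^2,
\end{equation}
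over the $w$ with $|w|\leq R^d$.

Fix $w$. The norms \eqref{eq:norm} form a slowly varying metric. By
Theorem~1.4.10 in \cite{Hormander}, there are points $\xi_j$ and smooth
functions $\zeta_j\geq0$ with sum one that have the following properties. The
support of $\zeta_j$ lies in the ball $\|\xi-\xi_j\|_{\xi_j}<1$, no point
belongs to more than $C$ of these balls, and
$|\partial_\kappa^n\zeta_j(\xi)|\leq C_n\|\kappa\|_\xi^n$. The constants depend
only on $n$ and on the dimension. We insert this partition of unity into
\eqref{eq:osc}.

If $\|\xi_j\|_{\xi_j}^*\leq\sigma$, then
$\|\xi\|_\xi^*\leq2(\sigma+1)\leq4\sigma$ on the corresponding ball. By
\eqref{eq:cheb} and Lemma~\ref{lem:volume}, all these balls together
contribute at most $C(1+|w|)^{-2}\rho^{1/10}$, which can be summed over $w$.

For each of the other balls, we choose $\kappa$ with $\|\kappa\|_{\xi_j}=1$
and $\xi_j\cdot\kappa>\sigma$. On the ball, $\xi\cdot\kappa\geq\sigma-1$.
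Because of $|t|\sigma\geq\rho^{2\alpha}/2$ and $|\gamma|\leq\rho^\alpha$, we
have there
\[
|\partial_\kappa\Phi|\geq|t|\sigma,\qquad|\partial_\kappa^2\Phi|\leq2|t|,
\]
and the higher derivatives vanish. Every derivative of $1/\partial_\kappa\Phi$
in the direction $\kappa$ is thus of order $1/(|t|\sigma)$. By
Lemma~\ref{lem:deriv}, the derivatives of $\chi(\cdot/R)\zeta_ja^w$ up to the
order $n$ in this direction are bounded by $C_n|\tau|^{n+2}$. After $n$
integrations by parts, the integrand is bounded by
\[
C_n|\tau|^{n+2}(|t|\sigma)^{-n}=C_n|\tau|^2(K/\sigma)^n
\leq C_nR^4\rho^{-2n\alpha}.
\]
Summation over $j$ and $w$ gives at most $C_nR^{2d+4}\rho^{-2n\alpha}$. This
is bounded if $n$ is chosen large enough in terms of the dimension.
\end{proof}

\section{Estimates for the counting function}\label{sec:counting}

Our next task is to compare the Fourier coefficients of $N(\lambda,\cdot)$
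with those for the free operator. Let $\cell$ be a cell of $\Lambda$ and
$\gamma\in\Gamma$. The shift by $u\in\Lambda$ transforms $H(k)$ into $H(k+u)$.
For bounded functions $f$ that decay fast enough at $+\infty$, this gives
\begin{equation}\label{eq:nu}
\nu_\gamma(f):=\int_\cell\e^{\I\gamma\cdot k}\tr f(H(k))\dd k
=\int_{\R^d}\e^{\I\gamma\cdot\xi}\langle e_0,f(H(\xi))e_0\rangle\dd\xi.
\end{equation}
The functional $\nu_0$ is a positive measure, and
$|\nu_\gamma(f)|\leq\nu_0(|f|)$. The potential moves the eigenvalues by at most
$K/2$. Hence $\nu_0$ is carried by $[-K,\infty)$, and
$\nu_0([E,E+K])\leq CK(|E|+K)^{d/2-1}$. In terms of the weights
\[
\theta_s(E)=\bigl(1+|E-\lambda|/s\bigr)^{-d-3},
\]
we obtain the rough bounds
\begin{equation}\label{eq:rough}
\nu_0(\theta_K)\leq CK\rho^{d-2},\qquad
\int(E+K)\,\theta_K(E)\dd\nu_0(E)\leq CK\rho^{d}.
\end{equation}
Lemma~\ref{lem:time} controls the structure of $\nu_\gamma$ on energy scales
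below $K$.

\begin{lemma}\label{lem:fine}
Let $f(E)=\int G(t)\,\e^{-\I tE}\dd t$ with an integrable function $G$ that
vanishes unless $1/(2K)\leq|t|\leq R$, and let $|f|\leq C\theta_K$. For all
$\gamma\in\Gamma$ with $|\gamma|\leq\rho^\alpha$, including $\gamma=0$, then
\begin{equation}\label{eq:fine}
|\nu_\gamma(f)|\leq C\rho^{1/10}\bigl(1+\|G\|_{L_1}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If the factor $\chi(\xi/R)$ is inserted into the second integral in
\eqref{eq:nu}, the bound follows from Lemma~\ref{lem:time} and Fubini's
theorem. A normalized eigenvector of $H(k)$ for the eigenvalue $E$ has kinetic
energy at most $E+K$. The error is therefore at most
\[
R^{-2}\int_{\R^d}|\xi|^2\langle e_0,|f|(H(\xi))e_0\rangle\dd\xi
\leq R^{-2}\int(E+K)\,|f(E)|\dd\nu_0(E),
\]
which is bounded by \eqref{eq:rough}.
\end{proof}

Let $\varphi$ be an even, real, rapidly decreasing function whose Fourier
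transform $\widehat\varphi(t)=\int\varphi(E)\,\e^{\I tE}\dd E$ equals one for
$|t|\leq1/2$ and vanishes for $|t|\geq1$. We write
$\varphi_s(E)=s^{-1}\varphi(E/s)$ and use the same notation for other
mollifiers. A first consequence of Lemma~\ref{lem:fine} is that the
eigenvalues cannot pile up near $\lambda$.

\begin{lemma}\label{lem:wegner}
With $\delta$ as in \eqref{eq:parameters},
\begin{equation}\label{eq:wegner}
\nu_0(\theta_\delta)\leq C\rho^{(d-1)/2-2/5}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\geq0$ be a rapidly decreasing function with integral one whose
Fourier transform vanishes for $|t|\geq1$. The function
$\omega=\theta_\delta*\eta_\delta$ lies between two positive multiples of
$\theta_\delta$. Its Fourier transform is bounded by $C\delta$ and vanishes
for $|t|\geq1/\delta$. Because $\delta\leq1\leq K$, we have
$|\omega*\varphi_K|\leq C(\delta/K)\,\theta_K$. Lemma~\ref{lem:fine} applies
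to $\omega-\omega*\varphi_K$, with $\|G\|_{L_1}\leq C$. Together with
\eqref{eq:rough}, it yields
\[
\nu_0(\omega)\leq C\delta\rho^{d-2}+C\rho^{1/10}\leq C\rho^{(d-1)/2-2/5}.
\qedhere
\]
\end{proof}

On the energy scale $K$, the perturbation series converges. As in the
short-time estimate of Journ\'e, Soffer, and Sogge \cite{JSS}, only the
summability of the $v_g$ enters. For $\gamma\in\Gamma$, $\gamma\neq0$, let
\begin{equation}\label{eq:I}
f_s=\one_{(-\infty,\lambda)}*\varphi_s,\qquad
I_\gamma(E)=\int_{|\xi|^2<\lambda-E}\e^{\I\gamma\cdot\xi}\dd\xi.
\end{equation}

\begin{lemma}\label{lem:coarse}
For all $\gamma\in\Gamma$, $\gamma\neq0$,
\begin{equation}\label{eq:coarse}
|\nu_\gamma(f_K)-I_\gamma(0)|\leq CK\rho^{(d-2)/2}.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $f_K$ has the form $\int G(t)\,\e^{-\I tE}\dd t$ with a
smooth, compactly supported $G$. Hence $f_K(E)-f_K(E')$ is the integral of
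$G(t)(\e^{-\I tE}-\e^{-\I tE'})/(-\I t)$. If we insert the Dyson series for
$\e^{-\I tH(\xi)}$, we obtain
\[
\langle e_0,f_K(H(\xi))e_0\rangle=f_K(|\xi|^2)+\sum_{n=1}^\infty\sum_{u}
\prod_{j=1}^nv_{u_{j-1}-u_j}\int_{\Delta_n}
f_K^{(n)}\Bigl(\sum_{j=0}^ns_j|\xi+u_j|^2\Bigr)\dd s.
\]
The inner sum extends over the sequences $u_0,\dots,u_n$ in $\Lambda$ with
$u_0=u_n=0$, and $\Delta_n$ is the simplex of the $s_j\geq0$ with sum one,
which has the volume $1/n!$. Completing the square gives
\[
\sum_{j=0}^ns_j|\xi+u_j|^2=|\xi+\bar u|^2+E,\qquad
\bar u=\sum_{j=0}^ns_ju_j,\quad E=\sum_{j=0}^ns_j|u_j-\bar u|^2\geq0.
\]
Since $\widehat\varphi$ is supported in $[-1,1]$, we have
$|\varphi^{(n)}(x)|\leq C2^n(1+|x|)^{-d-3}$ with $C$ independent of $n$. The
series can therefore be integrated term by term over $\xi$, and
\[
\int_{\R^d}\e^{\I\gamma\cdot\xi}f_K^{(n)}(|\xi+\bar u|^2+E)\dd\xi
=\e^{-\I\gamma\cdot\bar u}\,(I_\gamma*\varphi_K)^{(n)}(E).
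\]

The function $I_\gamma$ is locally Lipschitz continuous and vanishes for
$E\geq\lambda$. For $E=\lambda-r^2$, $r>0$, its derivative is $-r^{d-2}/2$
times the integral of $\e^{\I r\gamma\cdot\vartheta}$ over the unit sphere.
This integral is at most $C(1+r)^{-(d-1)/2}$ in absolute value, so that
$|I_\gamma'(E)|\leq C(1+r)^{(d-2)/2}$. For $E\geq0$ and $n\geq1$, it follows
that
\[
|(I_\gamma*\varphi_K)^{(n)}(E)|\leq C\,2^nK^{1-n}\rho^{(d-2)/2},\qquad
|(I_\gamma*\varphi_K)(0)-I_\gamma(0)|\leq CK\rho^{(d-2)/2}.
\]
The absolute values of the products of the coefficients add up to at most
$(K/2)^n$. The $n$-th term thus contributes at most $CK\rho^{(d-2)/2}/n!$.
\end{proof}

The three lemmas together show that the potential does not affect the leading
term of the Fourier coefficients.

\begin{lemma}\label{lem:coeff}
For all $\gamma\in\Gamma$ with $0<|\gamma|\leq\rho^\alpha$,
\begin{equation}\label{eq:coeff}
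\left|\,\int_\cell\e^{\I\gamma\cdot k}N(\lambda,k)\dd k
-\int_{|\xi|<\rho}\e^{\I\gamma\cdot\xi}\dd\xi\,\right|
\leq C\rho^{(d-1)/2-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
The first integral is the value of $\nu_\gamma$ at the function
\[
\one_{(-\infty,\lambda)}=f_K+(f_\delta-f_K)
+\bigl(\one_{(-\infty,\lambda)}-f_\delta\bigr).
\]
Lemma~\ref{lem:coarse} covers the first term. Since
$|\one_{(-\infty,\lambda)}-f_s|\leq C\theta_s$, Lemma~\ref{lem:wegner} covers
the third one, and the second is bounded by $C\theta_K$. The second term has
the form required in Lemma~\ref{lem:fine}, with
\[
|G(t)|=\frac{|\widehat\varphi(\delta t)-\widehat\varphi(Kt)|}{2\pi|t|},\qquad
\|G\|_{L_1}\leq C\log\rho.
\]
All three errors are at most $C\rho^{(d-1)/2-1/4}$.
\end{proof}

\section{The overlap of the bands}\label{sec:bands}

The second integral in \eqref{eq:coeff} oscillates in $\rho$. In the appendix
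it is shown that, for all large $\rho$, there is a vector $\gamma\in\Gamma$
with $0<|\gamma|\leq\rho^\alpha$ for which its absolute value is at least
\begin{equation}\label{eq:signal}
c\,\rho^{(d-1)/2}\,|\gamma|^{-(d+1)/2}\geq c\,\rho^{(d-1)/2-1/50}.
\end{equation}
This is more than the error term can cancel.

\begin{lemma}\label{lem:overlap}
If \eqref{eq:small} holds, the interval $[\lambda-\delta,\lambda+\delta]$ is
contained in one band.
\end{lemma}

\begin{proof}
Assume the contrary. Every band function then satisfies
$\max E_j<\lambda+\delta$ or $\min E_j>\lambda-\delta$. Let $n$ be the number
of those of the first kind. For all $k$, both $n$ and $N(\lambda,k)$ lie
between $N(\lambda-\delta,k)$ and $N(\lambda+\delta,k)$. For $\gamma\neq0$ in
$\Gamma$, the integral of $\e^{\I\gamma\cdot k}$ over $\cell$ vanishes, and we
get
\[
\left|\,\int_\cell\e^{\I\gamma\cdot k}N(\lambda,k)\dd k\,\right|
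\leq\int_\cell|N(\lambda,k)-n|\dd k
\leq\nu_0([\lambda-\delta,\lambda+\delta])\leq C\nu_0(\theta_\delta).
\]
For large $\rho$, this is incompatible with \eqref{eq:wegner},
\eqref{eq:coeff}, and \eqref{eq:signal}.
\end{proof}

We return to the potentials for which \eqref{eq:hyp} is finite. As they need
not be functions, the operators have to be defined through their quadratic
forms. Let $\|y\|$ be the norm of $y$ in $\ell_2(\Lambda)$ and
\[
\|y\|_+^2=\sum_{u\in\Lambda}(1+|k+u|^2)\,|y_u|^2.
\]

\begin{lemma}\label{lem:form}
For all $k$ and all $r\geq0$,
\begin{equation}\label{eq:form}
\sum_{|g|\geq r}\,\sum_{u\in\Lambda}|v_g|\,|y_{u+g}|\,|y_u|
\leq C\,[V]^{1/p}(1+r)^{p-1}\,\|y\|_+\|y\|.
\end{equation}
\end{lemma}

\begin{proof}
Because $|g|\leq|k+u|+|k+u+g|$, the Cauchy--Schwarz inequality bounds the sum
of the $|y_{u+g}||y_u|$ by $C(1+|g|)^{-1}\|y\|_+\|y\|$. The sum of the
$(1+|g|)^{-p}|v_g|$ is at most $[V]^{1/p}$.
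\end{proof}

The same estimate holds on $\R^d$, with the norm of $H^1$ in place of
$\|y\|_+$. The potential is thus form bounded with relative bound zero. The
operators \eqref{eq:H} and \eqref{eq:fibre} are self-adjoint as form sums, and
the description of the spectrum in terms of the bands remains valid.

\begin{theorem}\label{thm}
Let $d\geq2$, let $\Gamma$ be an arbitrary lattice in $\R^d$, and let
$p=(12d^2)^{-(d+3)}$. There are constants $c,C>0$, depending only on $\Gamma$,
with the following property. If $V$ is a real $\Gamma$-periodic distribution
with mean value zero for which the quantity \eqref{eq:hyp} is finite, and if
$\lambda\geq C(1+[V])^{1/p^2}$, the interval
\begin{equation}\label{eq:interval}
\bigl[\lambda-c\lambda^{(2-d)/4},\;\lambda+c\lambda^{(2-d)/4}\bigr]
\end{equation}
is contained in one band of $-\Delta+V$. In particular, the spectrum contains
a half-line and has only finitely many gaps.
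\end{theorem}

\begin{proof}
If $C$ is large enough, all preceding lemmas apply, and
$[V]\leq\lambda^{p^2}/4\leq\rho^{dp^2}/4$. Let $\widetilde V$ be the part of
$V$ with the frequencies $|g|<R$. It satisfies \eqref{eq:small}, because
\[
\sum_{|g|<R}|v_g|^p\leq(1+R)^{p^2}[V]\leq\frac{\rho^{3dp^2}}{2}=\frac{K^p}{2}.
\]
By Lemma~\ref{lem:overlap}, one of its band functions $\widetilde E_j$ takes
the values $\lambda\pm\delta$, at points $k_\pm$.

Let $Q$ and $\widetilde Q$ be the quadratic forms of the operators
\eqref{eq:fibre} for $V$ and for $\widetilde V$. Since
$[V]^{1/p}\leq\rho^{dp}\leq\rho$, Lemma~\ref{lem:form} with $r=0$ gives
$\|y\|_+^2\leq2\widetilde Q(y)+C\rho^2\|y\|^2$. With $r=R$, it then gives
\[
|Q(y)-\widetilde Q(y)|\leq
C\rho^{dp}R^{p-1}\bigl(\widetilde Q(y)+C\rho^2\|y\|^2\bigr).
\]
By the min-max principle,
\[
|E_j(k_\pm)-\widetilde E_j(k_\pm)|\leq C\rho^{2-2d+3dp}\leq\delta/2
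\]
for large $\rho$. The continuous function $E_j$ therefore takes all values
between $\lambda-\delta/2$ and $\lambda+\delta/2$. Since
$\delta=\lambda^{(2-d)/4}$, and since the dilation from the introduction
changes only the constants, this proves the theorem.
\end{proof}

The theorem applies to the series \eqref{eq:example} from the introduction. It
also says something about trigonometric polynomials. If $V$ has $n$ terms with
coefficients of modulus at most one, there is no gap above $C(1+n)^{1/p^2}$,
however large the frequencies are. The very small value of $p$ comes from
Lemma~\ref{lem:count} and has not been optimized. Our argument does not reach
$p=1$, the case of all absolutely convergent Fourier series.

\section*{Appendix. The choice of the vector $\gamma$}

The lower bound \eqref{eq:signal} is a known fact from the theory of lattice
points in balls. Bounds of this kind go back to \cite{Dahlberg-Trubowitz} and,
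in the delicate dimensions $d\equiv1\pmod4$, to Parnovski and Sobolev
\cite{Parnovski-Sobolev}. We include a proof that works in all dimensions.

\begin{lemmastar}
For every $\alpha>0$, there is a constant $c>0$ such that for all sufficiently
large $\rho$ some $\gamma\in\Gamma$ with $0<|\gamma|\leq\rho^\alpha$ satisfies
\[
\left|\,\int_{|\xi|<\rho}\e^{\I\gamma\cdot\xi}\dd\xi\,\right|
\geq c\,\rho^{(d-1)/2}\,|\gamma|^{-(d+1)/2}.
\]
\end{lemmastar}

\begin{proof}
The integral equals $(2\pi\rho/|\gamma|)^{d/2}J_{d/2}(\rho|\gamma|)$, and the
Bessel function behaves like
\[
J_{d/2}(x)=\sqrt{\frac{2}{\pi x}}\,
\Bigl(\sin\bigl(x-(d-1)\pi/4\bigr)+O(1/x)\Bigr).
\]
It therefore suffices to keep $\rho|\gamma|-(d-1)\pi/4$ at a fixed distance
from $\pi\Z$.

Let $\gamma_1,\gamma_2\in\Gamma$ be linearly independent, and let
$\ell(x)=|x\gamma_1+\gamma_2|$. With suitable constants $a_1,a_3>0$ and $a_2$,
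we have for large $x$ the convergent expansion
\[
\ell(x)=a_1\sqrt{(x+a_2)^2+a_3}=a_1(x+a_2)+\frac{a_1a_3}{2(x+a_2)}+\dots
\]
Fix $j\geq2$ with $1/(j+1)<\alpha$. Differentiating term by term, we see that
$x^{j+1}|\ell^{(j)}(x)|$ tends to a limit $c_j>0$. The $j$-th forward
difference $\Delta^j\ell(n)$ is a value of $\ell^{(j)}$ between $n$ and $n+j$.
If $n$ is the integer nearest to $(2c_j\rho/3)^{1/(j+1)}$, then
$\rho\,|\Delta^j\ell(n)|$ tends to $3/2$. For large $\rho$, this number has
distance at least one from $\pi\Z$.

On the other hand, $\rho\,\Delta^j\ell(n)$ is a linear combination of the
numbers $\rho\,\ell(n+i)-(d-1)\pi/4$, $0\leq i\leq j$, with integer
coefficients whose absolute values add up to $2^j$. One of these numbers
therefore has distance at least $2^{-j}$ from $\pi\Z$. The corresponding
vector $\gamma=(n+i)\gamma_1+\gamma_2$ has length at most $\rho^\alpha$ for
large $\rho$.
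\end{proof}

\end{document}
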